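\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\bb}{\mathfrak b}
\newcommand{\w}{\mathsf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathrm M}
\newcommand{\Sq}{\mathrm S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator*{\einf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Testing conditions for multilinear paraproducts]{A testing characterization of multilinear paraproducts on Sobolev spaces}
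\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 46E35}
\keywords{Multilinear paraproducts, Sobolev multipliers, Wolff potentials, testing conditions, Triebel-Lizorkin norms}

\begin{abstract}
We give necessary and sufficient conditions on the symbol for an $m$-linear wavelet paraproduct to map $W^{s_1,p_1}\times\cdots\times W^{s_m,p_m}$ into $W^{\kappa,r}$, for real smoothness indices and H\"older tuples of exponents. At small scales, the square function of the symbol has to be a multilinear Sobolev multiplier, and we describe these multipliers by finitely many explicit testing conditions on dyadic cubes. We then find the exact range of exponents in which a Triebel-Lizorkin type condition is sufficient. The exponent in a theorem of Di Plinio, Green and Wick can be divided by $m$ for some tuples, and has to be increased for others.
\end{abstract}
\maketitle

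\section{Introduction}

Paraproducts carry the testing conditions in $T(1)$-type theorems, so that a sharp theory of singular integrals on a function space requires knowing which paraproducts act on it. On Sobolev spaces, Di Plinio, Green and Wick gave sufficient conditions of Triebel-Lizorkin type, first for linear paraproducts \cite{DGW1} and then for multilinear ones \cite{DGW2}. These conditions involve a loss of $\ep$ in the integrability of the symbol. In this article they are replaced by a characterization.

The operators under study are
\[
\Pi_\bb(f_1,\dots,f_m)=\sum_{Q\in\D}|Q|\,b_Q\,\zeta_Q(f_1,\dots,f_m)\,\beta_Q,
\]
where $\bb=\{b_Q\}$ is a sequence indexed by the dyadic cubes of $\R^d$, $\beta_Q$ is a wavelet and $\zeta_Q$ is a smooth $m$-linear average; see \S\ref{ss:pp}. On products of Lebesgue spaces, $\Pi_\bb$ is bounded exactly when $\bb$ satisfies the Carleson condition defining $\mathrm{BMO}$. Suppose instead, for the purposes of this summary, that all $s_j>0$, all $p_j\in(1,\infty)$, and $\frac1r=\sum\frac1{p_j}$. Theorem \ref{t:main} in Section \ref{s:pp} says that
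\[
\Pi_\bb:W^{s_1,p_1}\times\cdots\times W^{s_m,p_m}\to W^{\kappa,r}
\]
if and only if the Carleson condition holds for the cubes of side larger than one, and
\begin{equation}\label{e:intro}
\|Vf_1\cdots f_m\|_{r}\lesssim\prod_{j=1}^m\|f_j\|_{W^{s_j,p_j}},\qquad V=\Big(\sum_{\ell(Q)\le1}\ell(Q)^{-2\kappa}|b_Q|^2\one_Q\Big)^{\frac12}.
\end{equation}
Necessity holds for each single nondegenerate paraproduct, with no positivity assumption on $\zeta_Q$. The theorem also allows Lebesgue entries and one entry of negative smoothness, and therefore covers the adjoints of $\Pi_\bb$.

Theorem \ref{t:test} in Section \ref{s:test} makes the criterion explicit: \eqref{e:intro} is equivalent to $m!$ testing conditions on dyadic cubes, formed by iterating localized Wolff energies. Theorem \ref{t:sharp} in Section \ref{s:sharp} returns to the Triebel-Lizorkin scale. When $s_jp_j\le d$ for all $j$, the condition with integrability exponent $t$ is sufficient if and only if
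\[
t>\frac{\max_j s_jp_j}{s_1+\dots+s_m}.
\]
The threshold in \cite[Theorem 1]{DGW2} is instead a weighted harmonic mean of the $p_j$. For $m$ identical spaces that mean is $m$ times larger than necessary. For unbalanced tuples it can be too small, and Remark \ref{r:compare} gives a counterexample to the first estimate of that theorem as stated.

The characterizations closest to ours are linear. M.~Meyer \cite{Me} found necessary and sufficient conditions for singular integrals on certain Besov spaces. Fragkiadaki, Mitkovski and Stockdale \cite{FMS} recently characterized the Haar paraproducts on the dyadic space $H^s([0,1])$, $0<s<1$, by a capacitary condition. Di Plinio \cite{DP} characterizes sparse and $A_\infty$-weighted bounds for derivatives of linear Calder\'on-Zygmund operators by $\mathrm{BMO}$ and $L^\infty$ conditions. For $m=1$, \eqref{e:intro} is the classical trace inequality \cite{AH,KS,MS}; for bilinear forms on $W^{s,2}\times W^{s,2}$ see \cite{CO}. The one-function estimate behind Theorem \ref{t:test} is due to Cascante, Ortega and Verbitsky \cite{COV}. The idea of iterating Wolff potentials along permutations comes from the multilinear embedding theorems of Tanaka \cite{T}, see also \cite{HHL}. In those theorems all the functions are averaged over the same cube, whereas in \eqref{e:intro} each function has its own scale.

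We only consider unweighted spaces on $\R^d$. For $r\le1$ the target is a Hardy-Sobolev space, and adjoints are treated in the reflexive range only. Consequences for general Calder\'on-Zygmund operators are not pursued.

\subsection*{Notational conventions}
We write $\D$ for the standard dyadic grid, $\D_0$ for its cubes of side $\ell(Q)\le1$, and $\D(Q)$ for the dyadic subcubes of $Q$. The center of $Q$ is $x_Q$, and $\underline\ell(Q)=\min\{1,\ell(Q)\}$. Set $\avg f_{p,Q}=|Q|^{-1/p}\|f\one_Q\|_p$ and $\avg f_Q=\avg f_{1,Q}$. The maximal operator over all cubes is $\M$, and $\M_pf=(\M|f|^p)^{1/p}$. Sequences are multiplied termwise, and
\[
\Sq_qc=\|c_R\one_R\|_{\ell^q(R\in\D)},\qquad \Sq_{q,Q}c=\|c_R\one_R\|_{\ell^q(R\in\D(Q))},\qquad \|c\|_{\Car}=\sup_{Q\in\D}\avg{\Sq_{2,Q}c}_{2,Q}.
\]
For $1<p<\infty$, $W^{s,p}=(1-\Delta)^{-s/2}L^p(\R^d)$. For $p\le1$ we replace $L^p$ by the Hardy space $H^p$, while $W^{s,\infty}$ is the usual space and is used only for integers $s\ge0$. For $s>0$, the kernel $G_s$ of $(1-\Delta)^{-s/2}$ is comparable on $|x|\le1$ to $|x|^{s-d}$, $\log(2/|x|)$ or $1$ according as $s<d$, $s=d$ or $s>d$, and on $|x|\ge1$ to $|x|^{(s-d-1)/2}e^{-|x|}$; see \cite[\S1.2]{AH}. Implied constants may depend on dimension, exponents and the parameters of the wavelet classes, but never on symbols, functions, measures or cubes.

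\section{Paraproducts, symbol norms, potentials}\label{s:prelim}

\subsection{Wavelet classes and paraproducts}\label{ss:pp}
Fix $\w,A\ge1$ and an integer $K\ge1$. Let $\Phi_n(Q)$ consist of the functions $\phi$ on $\R^{dn}$ supported in $(\w Q)^n$ with
\[
\|\partial^\alpha\phi\|_\infty\le A|Q|^{-n}\ell(Q)^{-|\alpha|},\qquad|\alpha|\le K,
\]
and let $\phi(f_1,\dots,f_n)=\int\phi\cdot(f_1\otimes\dots\otimes f_n)$. The class $\Psi(Q)$ consists of the real valued elements of $\Phi_1(Q)$ whose moments of order less than $K$ vanish. The setting of \cite{DGW2} corresponds to $K=k+1$.

We also fix a real $\eta\in C_c^\infty(\R^d)$, equal to $1$ on $[-\frac\w2,\frac\w2]^d$, whose moments of order less than $K$ vanish. Put $\eta_Q(x)=\eta((x-x_Q)/\ell(Q))$. Then $|Q|^{-1}\eta_Q\in\Psi(Q)$ for larger values of $\w$ and $A$.

\begin{definition}
Given $\beta_Q\in\Psi(Q)$ and $\zeta_Q\in\Phi_m(Q)$, the \emph{paraproduct} with symbol $\bb$ is the operator $\Pi_\bb$ displayed in the introduction. It is \emph{nondegenerate} if $\{|Q|^{1/2}\beta_Q\}$ is an orthonormal system and $\inf_Q|\zeta_Q(1,\dots,1)|>0$. In that case implied constants may depend on this infimum.
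\end{definition}

Daubechies wavelets, together with tensor powers of their scaling functions, give a nondegenerate paraproduct. Throughout the article $\kappa,s_1,\dots,s_m$ are real, \emph{at most one $s_j$ is negative}, and
\[
1<p_j\le\infty,\qquad\frac1r=\sum_{j=1}^m\frac1{p_j}>0,\qquad K>\max\Big\{|\kappa|+d\big(\tfrac1r-1\big)_+,\,-s_1,\dots,-s_m\Big\}.
\]
By $\|\Pi_\bb\|$ we mean the supremum of the norms, from $\prod_jW^{s_j,p_j}$ to $W^{\kappa,r}$, of all finite subsums of $\Pi_\bb$. This avoids questions of convergence. By (a) below, the subsums of a nondegenerate paraproduct are controlled by the whole sum, so nothing is lost.

\begin{proposition}[Frazier, Jawerth]\label{p:FJ} The following hold.
\begin{itemize}
\item[(a)] If $\beta_Q\in\Psi(Q)$, then $\|\sum|Q|c_Q\beta_Q\|_{W^{\kappa,r}}\lesssim\|\Sq_2(\underline\ell^{-\kappa}c)\|_r$. The reverse inequality holds if $\{|Q|^{1/2}\beta_Q\}$ is orthonormal.
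\item[(b)] If $-K<s<0$, $1<p<\infty$ and $\phi_Q\in\Phi_1(Q)$, the sequence $c_Q=\ell(Q)^{-s}\phi_Q(f)$, $Q\in\D_0$, satisfies $\|\Sq_2c\|_p\lesssim\|f\|_{W^{s,p}}$.
\item[(c)] For $0<t<\infty$, $\|c\|_\Car\sim\sup_Q\avg{\Sq_{2,Q}c}_{t,Q}$ and $\|\Sq_2(cy)\|_t\lesssim\|c\|_\Car\|\Sq_\infty y\|_t$.
\end{itemize}
\end{proposition}

Part (a) follows from the molecular estimates \cite[Theorems 3.5, 3.7]{FJ}, as $W^{\kappa,r}$ is the intersection ($\kappa\ge0$) or the sum ($\kappa<0$) of $\dot F^0_{r,2}$ and $\dot F^\kappa_{r,2}$. Part (b) is the inhomogeneous version \cite[\S12]{FJ}, and (c) follows from \cite[Proposition 2.7 and \S5]{FJ}.

\subsection{Norms of the symbol}
For a set $B$ of indices, define $\rho_B$ by $1/\rho_B=\sum_{j\in B}1/p_j$. Put
\[
I=\{j:s_j\ge0\},\qquad J=\{j:s_j>0,\ p_j<\infty\},\qquad\rho=\rho_J.
\]
The large scales of $\bb$ are measured by $\|\bb\|_\lo=\|\bb\one_{\D\setminus\D_0}\|_\Car$. The small scales enter through a sequence $a$ supported on $\D_0$ and an exponent $q$, namely
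\[
\begin{cases}
a_Q=\ell(Q)^{-\kappa}|b_Q|,\quad q=2,&\text{if all }s_j\ge0,\\
a_Q=\ell(Q)^{s_{j_0}-\kappa}|b_Q|,\quad q=\infty,&\text{if }s_{j_0}<0.
\end{cases}
\]
We set $V_\bb=\Sq_qa$. For $V\ge0$, the \emph{multiplier norm} $\|V\|_{\mathcal M}$ is the least $C$ such that
\[
\Big\|V\prod_{j\in J}f_j\Big\|_\rho\le C\prod_{j\in J}\|f_j\|_{W^{s_j,p_j}}.
\]
The norm of $f\mapsto Vf$ from $W^{s_j,p_j}$ to $L^{p_j}$ is denoted by $\|V\|_{\mathcal M_j}$.

\subsection{Estimates for discrete square functions}
The first lemma is a standard device for summing atoms, cf.\ \cite{GK}.

\begin{lemma}\label{l:sum}
Let $0<t<\tau<\infty$ and let $\Omega_k$, $k\in\mathbb Z$, be decreasing sets. If $h_k\ge0$ vanishes off $\Omega_k$ and $\|h_k\|_\tau^\tau\le|\Omega_k|$, then $\|\sum_k2^kh_k\|_t^t\lesssim\sum_k2^{kt}|\Omega_k|$.
\end{lemma}
\begin{proof}
Let $A_k=2^{kt}|\Omega_k|$, which we may assume summable. Put $\vartheta=1-t/\tau$ and $\delta=t\vartheta/2$. On $\Omega_l\setminus\Omega_{l+1}$ only the terms $k\le l$ contribute, and there $(\sum_k2^kh_k)^t\lesssim\sum_{k\le l}2^{\delta(l-k)}2^{kt}h_k^t$. By H\"older's inequality, $\int_{\Omega_l}h_k^t\le|\Omega_k|^{1-\vartheta}|\Omega_l|^\vartheta$. Hence
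\[
\Big\|\sum_k2^kh_k\Big\|_t^t\lesssim\sum_{k\le l}2^{-\delta(l-k)}A_k^{1-\vartheta}A_l^\vartheta\lesssim\sum_kA_k.\qedhere
\]
\end{proof}

The second lemma moves a function out of a square function.

\begin{lemma}\label{l:out}
Let $0<t<\tau<\infty$, $1\le q\le\infty$, and let $a$ be finitely supported in $\D_0$. Suppose that the positive numbers $U_Q$ satisfy $U_Q\ge U_R\ge\avg f_{\tau,R}$ whenever $Q\subset R\in\D_0$. Then $\|f\,\Sq_qa\|_t\lesssim\|\Sq_q(aU)\|_t$.
\end{lemma}
\begin{proof}
Let $\Omega_k=\{\Sq_q(aU)>2^k\}$, and let $\mathcal G_k$ consist of the $Q\in\D_0$ for which $2^k<\|(a_RU_R)_{R\supset Q}\|_{\ell^q}\le2^{k+1}$. These cubes lie in $\Omega_k$, every $Q$ with $a_Q\ne0$ belongs to some $\mathcal G_k$, and $\Sq_q(aU\one_{\mathcal G_k})\le2^{k+1}$ pointwise. Let $h_k=|f|\sum_FU_F^{-1}\one_F$, the sum being over the maximal cubes of $\mathcal G_k$. Then $\|h_k\|_\tau^\tau\le|\Omega_k|$. The monotonicity of $U$ gives $|f|\Sq_q(a\one_{\mathcal G_k})\le2^{k+1}h_k$. Sum over $k$ and apply Lemma \ref{l:sum}.
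\end{proof}

\subsection{Majorants and dyadic potentials}
We need the smooth truncation theorem \cite[Theorem 3.3.3]{AH}. It states that if $0<s<d$, $1<p<\infty$, and $T\in C^k(0,\infty)$, $k\ge s$, satisfies $|x^{l-1}T^{(l)}(x)|\le L$ for $0\le l\le k$, then
\begin{equation}\label{e:trunc}
\|T\circ(G_s*v)\|_{W^{s,p}}\lesssim L\|v\|_p,\qquad v\ge0.
\end{equation}
When $sp>d$, the kernel $G_s$ is in $L^{p'}$ and decays exponentially, so that
\begin{equation}\label{e:super}
\sum_{\ell(P)=1}\|f\|_{L^\infty(P)}^p\lesssim\|f\|_{W^{s,p}}^p.
\end{equation}

\begin{lemma}\label{l:maj}
Let $s\ge0$ and $1<p\le\infty$. There is $\tau\in(1,\infty]$ such that each $f$ with $\|f\|_{W^{s,p}}=1$ admits a function $u>0$ satisfying, for all $Q\in\D_0$ and $\Theta>0$,
\[
\avg f_{\tau,\w Q}+\avg u_{\w Q}\lesssim\einf_{\w Q}u,\qquad\sup_{|\theta|\le\Theta}\|u^{1+\ii\theta}\|_{W^{s,p}}\lesssim_\Theta1.
\]
One may take $\tau=\infty$ if $p=\infty$, any $\tau\in(1,p)$ if $s=0$ and $p<\infty$, and some $\tau>p$ otherwise.
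\end{lemma}
\begin{proof}
If $p=\infty$, take $u=1$. If $s=0$, take $u=\M_\tau f$, which satisfies $\M u\lesssim u$ by \cite{CR}. If $sp>d$, take $\tau=\infty$ and
\[
u(x)=\sum_{\ell(P)=1}\|f\|_{L^\infty(P)}\exp\big(-\sqrt{1+|x-x_P|^2}\big).
\]
Here $|\partial^\alpha u|\lesssim_\alpha u$ for all $\alpha$, which gives the first estimate and also $|\partial^\alpha u^{1+\ii\theta}|\lesssim_{\alpha,\Theta}u$. The second estimate then follows from \eqref{e:super}.

Finally, let $0<sp\le d$, so that $s<d$, and write $f=G_s*g$ with $\|g\|_p=1$. Choose $1<p_0<p<\tau$ with $\frac1{p_0}-\frac1\tau<\frac sd$, and set $v=\M_{p_0}g$, $u=G_s*v$. Since $\M v\lesssim v$, we have $\M u\le G_s*\M v\lesssim u$. The bound for $u^{1+\ii\theta}$ is \eqref{e:trunc} for the real and imaginary parts of $x^{1+\ii\theta}$.

It remains to estimate $\avg f_{\tau,\w Q}$. Let $y\in\w Q$ and $R=3\w Q$. If $x\in\w Q$ and $z\notin R$, then $|x-y|\lesssim\min\{1,|x-z|\}$, and so $G_s(x-z)\lesssim G_s(y-z)$. Hence $|G_s*(g\one_{R^c})|\lesssim u(y)$ on $\w Q$. For the local part, $G_s$ is locally in $L^t$ with $\frac1t=1-\frac1{p_0}+\frac1\tau$, and Young's inequality gives
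\[
\avg{G_s*(g\one_R)}_{\tau,\w Q}\lesssim\ell(Q)^s\avg g_{p_0,R}\le\ell(Q)^s\inf_Rv\lesssim u(y).\qedhere
\]
\end{proof}

For a nonnegative sequence $\lambda$ on $\D_0$, define
\[
H\lambda=\sum_{R\in\D_0}\lambda_R\one_R,\qquad\|\lambda\|_{s,p}^p=\sum_{R\in\D_0}\lambda_R^p\,\ell(R)^{d-sp}.
\]
Parts (a) and (b) of the next lemma are a form of the Hedberg-Wolff discretization \cite{HW}, and (c) is the Fefferman-Phong inequality \cite{F}.

\begin{lemma}\label{l:dyad}
Let $s>0$ and $1<p<\infty$.
\begin{itemize}
\item[(a)] For each $f\in W^{s,p}$ there is $\lambda$ with $|f|\le H\lambda$ a.e.\ and $\|\lambda\|_{s,p}\lesssim\|f\|_{W^{s,p}}$.
\item[(b)] If $\|\lambda\|_{s,p}<\infty$, there is $f\ge H\lambda$ with $\|f\|_{W^{s,p}}\lesssim\|\lambda\|_{s,p}$.
\item[(c)] If $p<\tau<\infty$, then $\|Vf\|_p\lesssim\|f\|_{W^{s,p}}\sup_{Q\in\D_0}\ell(Q)^s\avg V_{\tau,Q}$.
\end{itemize}
\end{lemma}
\begin{proof}
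The size of $G_s$ gives, with sums over $\D_0$,
\[
\sum_{R\ni x}\ell(R)^{s-d}\one_R(y)\lesssim G_s(x-y)\lesssim\sum_{R\ni x}\ell(R)^{s-d}\one_{3R}(y)+e^{-|x-y|/2}.
\]
For (b), let $g=\sup_R\lambda_R\ell(R)^{-s}\one_R$. Then $\|g\|_p\le\|\lambda\|_{s,p}$, and $G_s*g\gtrsim H\lambda$ by the first inequality.

Now let $f=G_s*g$, and let $\mathcal F_k$ be the maximal cubes of $\D_0$ with $\inf_R\M g>2^k$. The second inequality and a geometric summation give
\[
|f|\lesssim\sum_{R\in\D_0}\ell(R)^s\big(\inf_R\M g\big)\one_R\lesssim\sum_k2^k\sum_{F\in\mathcal F_k}\ell(F)^s\one_F.
\]
The right side is $H\lambda$ for $\lambda_F=\ell(F)^s\sum_{k:F\in\mathcal F_k}2^k$, and $\|\lambda\|_{s,p}^p\lesssim\sum_k2^{kp}|\{\M g>2^k\}|\lesssim\|g\|_p^p$. This proves (a). For (c), normalize the supremum to $1$ and apply Lemma \ref{l:sum} with $\Omega_k=\{\M g>2^k\}$ and $h_k=V\sum_{F\in\mathcal F_k}\ell(F)^s\one_F$.
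\end{proof}

\section{Characterization of bounded paraproducts}\label{s:pp}

\begin{theorem}\label{t:main}
Suppose that $J\ne\varnothing$. Every paraproduct satisfies
\[
\|\Pi_\bb\|\lesssim\|\bb\|_\lo+\|V_\bb\|_{\mathcal M}.
\]
For every nondegenerate paraproduct, the two sides are comparable.
\end{theorem}

\begin{remark}\label{r:empty}
When $J=\varnothing$, the theorem holds with $\|V_\bb\|_{\mathcal M}$ replaced by $\|a\|_\Car$ if $q=2$, and by $\sup_Qa_Q$ if $q=\infty$. The large cubes are treated as in the proof below. Sufficiency at small scales follows from Proposition \ref{p:FJ}(c) if $q=2$, and from the proof below with $\rho=\infty$ if $q=\infty$. For necessity, test with $\eta_Q$ in the entry of negative smoothness, with $1$ where $p_j=\infty$, and with $\one_{\w Q}$ elsewhere, and use Proposition \ref{p:FJ}(a) and (c).
\end{remark}

The $i$-th adjoint is defined by $\langle\Pi_\bb^{\star,i}(f_1,\dots,f_m),g\rangle=\langle\Pi_\bb(f_1,\dots,g,\dots,f_m),f_i\rangle$, with $g$ in the $i$-th entry. The next statement is immediate by duality.

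\begin{cor}
Let all $s_j\ge0$, $1<r<\infty$, $p_i<\infty$ and $K>s_i$. The norm of $\Pi_\bb^{\star,i}:\prod_jW^{s_j,p_j}\to W^{\kappa,r}$ is described by Theorem \ref{t:main} and Remark \ref{r:empty}, after replacing $(s_i,p_i)$ by $(-\kappa,r')$ and $(\kappa,r)$ by $(-s_i,p_i')$. In particular $a_Q=\ell(Q)^{s_i-\max\{\kappa,0\}}|b_Q|$, and $q=\infty$ exactly when $\kappa>0$.
\end{cor}

\subsection{Proof of Theorem \ref{t:main}}
We may assume that $\bb$ is finitely supported, by monotone convergence. Let $\|f_j\|_{W^{s_j,p_j}}=1$. For $j\in I$, let $u_j,\tau_j$ be given by Lemma \ref{l:maj}. Write $\zeta(f)$ for the sequence $\zeta_Q(f_1,\dots,f_m)$.

\emph{Sufficiency.} By Proposition \ref{p:FJ}(a), we have to bound $\|\Sq_2(\underline\ell^{-\kappa}\bb\,\zeta(f))\|_r$. We start with the cubes of side larger than one. Let $h_j=|f_j|$ for $j\in I$. If $s_{j_0}<0$, write $f_{j_0}=\sum_{|\alpha|\le K}\partial^\alpha g_\alpha$ with $\|g_\alpha\|_{p_{j_0}}\lesssim1$, and let $h_{j_0}=\sum|g_\alpha|$. Integrating by parts, $|\zeta_Q(f)|\lesssim\prod_j\avg{h_j}_{\w Q}$. By Proposition \ref{p:FJ}(c), these cubes contribute at most a multiple of $\|\bb\|_\lo\|\prod_j\M h_j\|_r\lesssim\|\bb\|_\lo$.

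On $\D_0$, if $q=2$, then $|\zeta_Q(f)|\lesssim\prod_ju_j$ a.e.\ on $Q$. The square function is thus dominated by $V_\bb\prod_ju_j$. If $q=\infty$, integrating out the entries in $I$ gives $\zeta_Q(f)=\phi_Q(f_{j_0})\prod_{j\in I}\avg{f_j}_{\w Q}$, with $\phi_Q$ a bounded multiple of an element of $\Phi_1(Q)$. The square function is then dominated by $V_\bb\,\Sq_2c\prod_{j\in I}u_j$, where $c_Q=\ell(Q)^{-s_{j_0}}\phi_Q(f_{j_0})$. In both cases, H\"older's inequality and Proposition \ref{p:FJ}(b) bound its $L^r$ norm by a multiple of $\|V_\bb\prod_{j\in J}u_j\|_\rho\lesssim\|V_\bb\|_{\mathcal M}$.

\emph{Necessity.} Let $\Pi_\bb$ be nondegenerate with $\|\Pi_\bb\|=1$. By Proposition \ref{p:FJ}(a),
\begin{equation}\label{e:hyp}
\|\Sq_2(\underline\ell^{-\kappa}\bb\,\zeta(g))\|_r\lesssim\prod_{j=1}^m\|g_j\|_{W^{s_j,p_j}}
\end{equation}
for all $g_1,\dots,g_m$. If $\ell(Q)>1$, take $g_j=\eta_Q$, whose norm is $O(|Q|^{1/p_j})$. Since $\zeta_R(g)=\zeta_R(1,\dots,1)$ for $R\in\D(Q)$, Proposition \ref{p:FJ}(c) yields $\|\bb\|_\lo\lesssim1$.

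The small scales rest on the following lemma, whose proof is in \S\ref{ss:key}.

\begin{lemma}\label{l:key}
Let $U_Q=\prod_{j\in I}\einf_{\w Q}u_j$ for $Q\in\D_0$. Then $\|\Sq_q(aU)\|_{\rho_I}\lesssim1$.
\end{lemma}

We have $\tau_j>p_j$ on the nonempty set $J$. For the remaining $j\in I$, either $\tau_j=p_j=\infty$ or $\tau_j$ may be taken as close to $p_j$ as we wish. We can therefore arrange that $\sum_{j\in I}1/\tau_j\le1/\tau$ for some finite $\tau>\rho_I$. If $Q\subset R\in\D_0$, then $\w Q\subset\w R$, so by H\"older's inequality
\[
U_Q\ge U_R\gtrsim\Big\langle\prod_{j\in I}f_j\Big\rangle_{\tau,R}.
\]
Lemmas \ref{l:out} and \ref{l:key} now give $\|V_\bb\prod_{j\in I}f_j\|_{\rho_I}\lesssim1$. Take $f_j=1$ where $p_j=\infty$. The other $f_j$ with $j\in I\setminus J$ range over the unit spheres of $L^{p_j}$, and the converse of H\"older's inequality gives $\|V_\bb\prod_{j\in J}f_j\|_\rho\lesssim1$. \qed

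\subsection{Proof of Lemma \ref{l:key}}\label{ss:key}
Since $\zeta_Q$ may change sign, $\zeta_Q(u_1,\dots,u_m)$ may be much smaller than $U_Q$. We test on the complex powers of the $u_j$ instead. Let $\mathrm d\omega=\frac{\mathrm d\theta}{\pi(1+\theta^2)}$. The Fourier transform of $\omega$ is $e^{-|\cdot|}$, whence
\begin{equation}\label{e:cauchy}
\int_\R x^{1+\ii\theta}\dd\omega(\theta)=1,\qquad x\ge1.
\end{equation}
Let $g^\theta$ be the tuple with entries $u_j^{1+\ii\theta}$ for $j\in I$, and with $1$ in the remaining entry if there is one. Set $F_Q(\theta)=U_Q^{-1-\ii\theta}\zeta_Q(g^\theta)$. Lemma \ref{l:maj} gives $|F_Q|\lesssim1$. Almost everywhere on the support of $\zeta_Q$ we have $U_Q^{-1}\prod_{j\in I}u_j(x_j)\ge1$. By \eqref{e:cauchy} and Fubini's theorem,
\[
\int_\R F_Q\dd\omega=\zeta_Q(1,\dots,1).
\]
As the $F_Q$ are uniformly bounded, nondegeneracy provides $\Theta$, independent of $Q$ and of the $f_j$, such that $\int_{-\Theta}^\Theta|F_Q|\dd\theta\gtrsim1$. Let $\ep=\min\{1,r\}$. Since $|F_Q|\lesssim|F_Q|^\ep$,
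\begin{equation}\label{e:lower}
U_Q^\ep\lesssim\int_{-\Theta}^\Theta|\zeta_Q(g^\theta)|^\ep\dd\theta,\qquad Q\in\D_0.
\end{equation}
Observe that $\|\Sq_2y\|_r^\ep=\|\Sq_{2/\ep}(|y|^\ep)\|_{r/\ep}$, and that $\|\Sq_{2/\ep}(\cdot)\|_{r/\ep}$ is a norm. If $q=2$, Minkowski's inequality, \eqref{e:lower}, \eqref{e:hyp} and Lemma \ref{l:maj} give
\[
\|\Sq_2(aU)\|_r^\ep\lesssim\int_{-\Theta}^\Theta\|\Sq_2(a\,\zeta(g^\theta))\|_r^\ep\dd\theta\lesssim1,
\]
which is the claim.

Suppose now that $q=\infty$, and write $(s,p)=(s_{j_0},p_{j_0})$. Let $c\ge0$ be finitely supported in $\D_0$, and let $\epsilon_R$ be independent random signs. By Proposition \ref{p:FJ}(a), the function $h=\sum_R\epsilon_Rc_R\ell(R)^s\eta_R$ satisfies $\|h\|_{W^{s,p}}\lesssim\|\Sq_2c\|_p$. Let $g^{\theta,h}$ be $g^\theta$ with $h$ in the entry $j_0$. Since $\eta_Q=1$ on $\w Q$, the coefficient of $\epsilon_Q$ in $\zeta_Q(g^{\theta,h})$ is $c_Q\ell(Q)^s\zeta_Q(g^\theta)$. As $\max_\pm|z\pm z'|\ge|z'|$,
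\[
\mathbb E|\zeta_Q(g^{\theta,h})|^\ep\ge\tfrac12\,|c_Q\ell(Q)^s\zeta_Q(g^\theta)|^\ep.
\]
Repeating the previous step, with an additional average over the signs, we get
\begin{equation}\label{e:withc}
\|\Sq_2(yc)\|_r\lesssim\|\Sq_2c\|_p,\qquad y=aU.
\end{equation}
Let $\mathcal F$ consist of the cubes which, for some integer $k$, are maximal subject to $y_Q>2^k$. Along a chain in $\mathcal F$, the values $y_Q$ lie in distinct intervals $(2^k,2^{k+1}]$. Therefore $\Sq_2(y^\alpha\one_{\mathcal F})\sim(\Sq_\infty y)^\alpha$ for each $\alpha>0$. Choose $c=y^{\rho_I/p}\one_{\mathcal F}$, so that $yc=y^{\rho_I/r}\one_{\mathcal F}$. Then \eqref{e:withc} reads
\[
\|\Sq_\infty y\|_{\rho_I}^{\rho_I/r}\lesssim\|\Sq_\infty y\|_{\rho_I}^{\rho_I/p}.
\]
The norm is finite and $\rho_I/r-\rho_I/p=1$, so the lemma follows. \qed

\section{Testing conditions for multilinear multipliers}\label{s:test}

From now on $J\neq\varnothing$. For $\mu:\D_0\to[0,\infty)$, $j\in J$ and $\gamma>0$, define the \emph{localized energy}
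\begin{equation}\label{e:energy}
\mathsf E_{j,\gamma}\mu(Q)=\sum_{R\in\D(Q)}\mu(R)\,c_R\Big(\sum_{R\subset P\subset Q}c_P\Big)^{\gamma-1},\qquad c_R=\big(\ell(R)^{s_jp_j-d}\mu(R)\big)^{\frac1{p_j-1}},
\end{equation}
where terms with $\mu(R)=0$ are omitted.

\begin{definition}
Let $\sigma=(j_1,\dots,j_N)$ be an ordering of $J$. Put
\[
\gamma_i=\frac{\rho_{\{j_{i+1},\dots,j_N\}}}{p_{j_i}'}\quad(i<N),\qquad\gamma_N=1.
\]
Starting from $\mu_0(Q)=\int_QV^\rho$, let $\mu_i=\mathsf E_{j_i,\gamma_i}\mu_{i-1}$. The \emph{testing constant} $\mathsf T_\sigma(V)$ is the least $C$ such that
\[
\mu_N(Q)\le C^{p_{j_N}'}\,\mu_{N-1}(Q),\qquad Q\in\D_0.
\]
It is infinite if some $\mu_i$ takes the value $\infty$.
\end{definition}

\begin{theorem}\label{t:test}
For every measurable $V\ge0$,
\[
\|V\|_{\mathcal M}\sim\max_\sigma\mathsf T_\sigma(V).
\]
Moreover, $\|V\|_{\mathcal M}=\inf\big\{\prod_{j\in J}\|V_j\|_{\mathcal M_j}:V\le\prod_{j\in J}V_j\big\}$.
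\end{theorem}

\begin{cor}
Every nondegenerate paraproduct satisfies $\|\Pi_\bb\|\sim\|\bb\|_\lo+\max_\sigma\mathsf T_\sigma(V_\bb)$.
\end{cor}

\begin{remark}
For $N=1$ this is the dyadic form of the Kerman-Sawyer condition \cite{KS,ARS}. For $J=\{1,2\}$ and $p_1=p_2=2$, the test is
\[
\sum_{R\in\D(Q)}\ell(R)^{2s_2-d}\mu_1(R)^2\le C^2\mu_1(Q),\qquad\mu_1(Q)=\sum_{R\in\D(Q)}\ell(R)^{2s_1-d}\Big(\int_RV\Big)^2,
\]
together with the same inequality with $s_1$ and $s_2$ exchanged.
\end{remark}

\subsection{Proof of Theorem \ref{t:test}}
The factorization is an application of the disentanglement theorem of Carbery, H\"anninen and Valdimarsson \cite[Theorem 1.4]{CHV}. That theorem concerns positive linear operators $T_j$ which saturate a $\sigma$-finite space $(X,\nu)$, and weights $\theta_j\ge0$ of sum one. It says that if $\int\prod(T_jg_j)^{p_j\theta_j}\dd\nu\le\prod\|g_j\|_{p_j}^{p_j\theta_j}$ for all simple $g_j\ge0$, then there are $\phi_j\ge0$ with $\prod\phi_j^{\theta_j}\ge1$ $\nu$-a.e.\ and $\int|T_jg|^{p_j}\phi_j\dd\nu\le\|g\|_{p_j}^{p_j}$. If $\|V\|_{\mathcal M}=1$, use it with $T_jg=G_{s_j}*g$, which saturates because $G_{s_j}>0$, with $\theta_j=\rho/p_j$ and $\mathrm d\nu=V^\rho\dd x$. The functions $V_j=(\phi_jV^\rho)^{1/p_j}$ satisfy $V\le\prod V_j$ and $\|V_j\|_{\mathcal M_j}\le1$. The opposite inequality is H\"older's.

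For the testing conditions we pass to a tree. Let $X$ be the set of all finite or infinite chains $Q_0\supset Q_1\supset\cdots$ of dyadic cubes with $\ell(Q_l)=2^{-l}$. Let $\widehat Q$ be the set of chains through $Q$, and give $X$ the $\sigma$-algebra generated by these sets. Measures $\nu$ on $X$ are assumed finite on each $\widehat Q$, and we write $\nu(Q)=\nu(\widehat Q)$.

A function $\mu:\D_0\to[0,\infty)$ is \emph{superadditive} if $\mu(Q)$ is at least the sum of $\mu$ over the children of $Q$. Every such $\mu$ comes from a measure on $X$. Indeed, place the excess $e_Q\geq0$ of $\mu(Q)$ over this sum on the finite chain ending at $Q$. The remainder $\mu(Q)-\sum_{R\in\D(Q)}e_R$ is nonnegative and additive, so it extends to a measure on the infinite chains.

Set $H\lambda(\xi)=\sum_{R\in\xi}\lambda_R$ for $\xi\in X$, and $\|\lambda\|_j=\|\lambda\|_{s_j,p_j}$. For nonempty $B\subset J$, let $C_B(\nu)$ be the least $C$ such that
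\[
\Big\|\prod_{j\in B}H\lambda_j\Big\|_{L^{\rho_B}(\nu)}\le C\prod_{j\in B}\|\lambda_j\|_j
\]
for all nonnegative $\lambda_j$. If $V^\rho$ is not locally integrable, both sides in the theorem are infinite. Otherwise Lemma \ref{l:dyad}(a),(b) gives $\|V\|_{\mathcal M}\sim C_J(\nu)$, where $\nu$ is the image of $V^\rho\dd x$ under the map sending a point to the chain of cubes containing it.

For $B=\{j\}$ and $p=p_j$, duality shows that $C_B(\nu)^{p'}$ is the best constant in
\[
\sum_{R\in\D_0}\nu(R)c_R\Big(\frac1{\nu(R)}\int_{\widehat R}h\dd\nu\Big)^{p'}\le C\int h^{p'}\dd\nu,\qquad h\ge0,
\]
with $c_R$ as in \eqref{e:energy} for $\mu=\nu$. Any two sets $\widehat R$ are nested or disjoint, so the dyadic Carleson embedding theorem applies and gives
\begin{equation}\label{e:base}
C_{\{j\}}(\nu)^{p'}\sim\sup_{Q\in\D_0}\frac{\mathsf E_{j,1}\nu(Q)}{\nu(Q)}.
\end{equation}
Larger sets $B$ are reduced to this case by the following proposition, proved in \S\ref{ss:rec}.

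\begin{proposition}\label{p:rec}
Let $\#B\ge2$. For $j\in B$ put $\gamma^j=\rho_{B\setminus\{j\}}/p_j'$. If some $\mathsf E_{j,\gamma^j}\nu(Q)$ is infinite, then $C_B(\nu)=\infty$. Otherwise there are measures $\nu^j$ on $X$ with $\nu^j(Q)\sim\mathsf E_{j,\gamma^j}\nu(Q)$ for all $Q\in\D_0$, and
\[
C_B(\nu)\sim\max_{j\in B}C_{B\setminus\{j\}}(\nu^j).
\]
\end{proposition}

The maps $\mathsf E_{j,\gamma}$ send comparable functions to comparable functions. Applying Proposition \ref{p:rec} $N-1$ times and then \eqref{e:base}, we obtain $C_J(\nu)\sim\max_\sigma\mathsf T_\sigma(V)$. \qed

\subsection{Proof of Proposition \ref{p:rec}}\label{ss:rec}
Write $t=\rho_B$. Whenever an index $j\in B$ has been fixed, we abbreviate
\[
p=p_j,\qquad\tilde t=\rho_{B\setminus\{j\}}=\frac{tp}{p-t},\qquad\gamma=\gamma^j=\frac{t(p-1)}{p-t},
\]
and $c_R$ is as in \eqref{e:energy} for $\mu=\nu$. Cubes with $\nu(R)=0$ play no role and are discarded. Since $1-x^\alpha\sim1-x$ on $[0,1]$, telescoping gives
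\begin{equation}\label{e:tele}
\Big(\sum_lz_l\Big)^\alpha\sim\sum_lz_l\,(z_0+\dots+z_l)^{\alpha-1},\qquad z_l>0,\ \alpha>0.
\end{equation}
Define
\[
W_Q=\sum_{R\in\D(Q)}c_R\one_{\widehat R},\qquad E(Q)=\int W_Q^\gamma\dd\nu.
\]
Then $E$ is superadditive, and $E\sim\mathsf E_{j,\gamma}\nu$ by \eqref{e:tele}. When $E$ is finite, we let $\nu^j$ be the corresponding measure on $X$.

\emph{Step 1: one function.} This step is the tree version of \cite{COV}. Let $\lambda$ be supported in $\D(Q)$. H\"older's inequality gives $(H\lambda)^p\le W_Q^{p-1}\sum_R\lambda_R^pc_R^{1-p}\one_{\widehat R}$. Because $c_R^{1-p}\nu(R)=\ell(R)^{d-s_jp}$, it follows that $\int_{\widehat Q}(H\lambda)^pW_Q^{1-p}\dd\nu\le\|\lambda\|_j^p$. A second application of H\"older's inequality yields
\begin{equation}\label{e:up}
\int(H\lambda)^t\dd\nu\le\|\lambda\|_j^t\,E(Q)^{1-t/p}.
\end{equation}
In the other direction, let
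\[
\lambda^Q_R=c_R\Big(\sum_{R\subset P\subset Q}c_P\Big)^{\gamma/t-1},\qquad R\in\D(Q).
\]
By \eqref{e:tele}, $H\lambda^Q\sim W_Q^{\gamma/t}$. Since $p(\gamma/t-1)=\gamma-1$, we also have $\|\lambda^Q\|_j^p=\mathsf E_{j,\gamma}\nu(Q)$. Thus
\begin{equation}\label{e:down}
\int(H\lambda^Q)^t\dd\nu\sim E(Q)\sim\|\lambda^Q\|_j^p.
\end{equation}
The same holds if the cubes of side less than $2^{-L}$ are removed from $\lambda^Q$ and $W_Q$, and the truncated energy $E_L(Q)$ is finite. Testing with this sequence, and with $\lambda_i=\one_{\{Q\}}$ for $i\ne j$, gives $E_L(Q)^{1-t/p}\lesssim_QC_B(\nu)^t$. Letting $L\to\infty$ proves the first assertion. We assume from now on that all energies are finite.

\emph{Step 2: the lower bound for $C_B(\nu)$.} Fix $j$, and finitely supported $\lambda_i$ with $\|\lambda_i\|_i\le1$ for $i\in B\setminus\{j\}$. Put
\[
U^j(Q)=\prod_{i\ne j}\sum_{R\supset Q}\lambda_{i,R},\qquad U^j(\xi)=\prod_{i\ne j}H\lambda_i(\xi)=\sup_{Q\in\xi}U^j(Q).
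\]
Let $\mathcal F_k^j$ be the maximal cubes with $U^j(Q)>2^k$. The set $\{U^j>2^k\}\subset X$ is the disjoint union of the $\widehat F$, $F\in\mathcal F_k^j$. Therefore
\begin{equation}\label{e:Y}
Y_j\coloneqq\sum_k2^{k\tilde t}\sum_{F\in\mathcal F_k^j}E(F)\sim\int(U^j)^{\tilde t}\dd\nu^j<\infty.
\end{equation}
Choose $\lambda_j=\sup\{2^{k\tilde t/p}\lambda^F:k\in\mathbb Z,\ F\in\mathcal F_k^j\}$. By \eqref{e:down}, $\|\lambda_j\|_j^p\lesssim Y_j$. Since $(U^j)^t\gtrsim\sum_k2^{kt}\one_{\{U^j>2^k\}}$ and $t+t\tilde t/p=\tilde t$, \eqref{e:down} also gives
\[
\int(U^jH\lambda_j)^t\dd\nu\gtrsim\sum_k2^{kt}\sum_{F\in\mathcal F_k^j}2^{kt\tilde t/p}\int(H\lambda^F)^t\dd\nu\sim Y_j.
\]
Hence $Y_j^{1/t}\lesssim C_B(\nu)Y_j^{1/p}$, that is, $Y_j^{1/\tilde t}\lesssim C_B(\nu)$. By \eqref{e:Y}, $C_{B\setminus\{j\}}(\nu^j)\lesssim C_B(\nu)$.

\emph{Step 3: the upper bound.} Let $\lambda_i$, $i\in B$, be finitely supported with $\|\lambda_i\|_i\le1$. Keep the notation of Step 2, and let $\mathcal G_k^j=\{R:2^k<U^j(R)\le2^{k+1}\}$. We claim that
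\begin{equation}\label{e:half}
\prod_{i\in B}H\lambda_i(\xi)\lesssim\max_{j\in B}\,\sup_k\,2^kH(\lambda_j\one_{\mathcal G_k^j})(\xi),\qquad\xi\in X.
\end{equation}
Assume that the left side is positive. Let $Q_i$ be the largest cube of $\xi$ with $\sum_{R\supset Q_i}\lambda_{i,R}>\frac12H\lambda_i(\xi)$, and choose $j$ so that $Q_j$ is the smallest of these cubes. By the maximality of $Q_j$, the cubes $R\in\xi$ contained in $Q_j$ carry at least half of the sum $H\lambda_j(\xi)$. Each of them is contained in every $Q_i$, so that
\[
2^{1-\#B}U^j(\xi)\le U^j(R)\le U^j(\xi).
\]
They therefore fall into at most $\#B$ of the collections $\mathcal G_k^j$, all with $2^k\sim U^j(\xi)$. This proves \eqref{e:half}.

Each cube of $\mathcal G_k^j$ lies in a unique $F\in\mathcal F_k^j$. Using \eqref{e:up} on each $F$, and then H\"older's inequality in the pair $(k,F)$,
\begin{align*}
\sum_k2^{kt}\int H(\lambda_j\one_{\mathcal G_k^j})^t\dd\nu
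&\le\sum_k\sum_{F\in\mathcal F_k^j}\big\|\lambda_j\one_{\mathcal G_k^j\cap\D(F)}\big\|_j^t\,\big(2^{k\tilde t}E(F)\big)^{1-t/p}\\
&\le\|\lambda_j\|_j^t\,Y_j^{t/\tilde t}\lesssim C_{B\setminus\{j\}}(\nu^j)^t.
\end{align*}
The second inequality uses that the collections $\mathcal G_k^j\cap\D(F)$ are pairwise disjoint, and the last one is \eqref{e:Y}. Together with \eqref{e:half}, this completes the proof. \qed

\section{The sharp Triebel-Lizorkin exponent}\label{s:sharp}

Let $s=\sum_{j\in J}s_j$. For $0<t<\infty$, define
\[
\|\bb\|_{F_t}=\sup_{Q\in\D_0}\ell(Q)^s\avg{\Sq_{q,Q}a}_{t,Q}.
\]
The critical exponent is
\[
t_*=\frac{\max_{j\in J}\bar s_jp_j}{\bar s},\qquad\bar s_j=\min\Big\{s_j,\frac d{p_j}\Big\},\qquad\bar s=\sum_{j\in J}\bar s_j.
\]
Call the exponents \emph{exceptional} if $s_jp_j>d$ for some $j\in J$ and $s_jp_j=d$ for no $j\in J$.

\begin{theorem}\label{t:sharp}
Suppose that $t>t_*$, or that $t=t_*$ and the exponents are exceptional. Then every paraproduct satisfies
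\begin{equation}\label{e:TL}
\|\Pi_\bb\|\lesssim\|\bb\|_\lo+\|\bb\|_{F_t}.
\end{equation}
In all other cases, and for each nondegenerate choice of $\beta_Q,\zeta_Q$, there is no constant for which \eqref{e:TL} holds for all $\bb$.
\end{theorem}

\begin{remark}\label{r:compare}
Let $\kappa$ be an integer, let the $s_j$ be nonnegative integers, and let all $p_j<\infty$. The first estimate of \cite[Theorem 1]{DGW2} bounds $\|\Pi_\bb\|$ by
\[
\|\bb\|_{\dot F^{\kappa,-s}_{t,2}},\qquad t>\varpi,\qquad\frac s\varpi=\sum_j\frac{s_j}{p_j}.
\]
This norm is defined like $\|\bb\|_{F_t}$, except that all dyadic cubes are used and $|b_Q|$ is replaced by the larger intrinsic wavelet coefficient of the function $\sum|Q|b_Q\varphi_Q$, where $\varphi_Q$ are Daubechies wavelets. It dominates $\|\bb\|_{F_t}$, and also $\|\bb\|_\lo$ when $\kappa\le s$. If all the pairs $(s_j,p_j)$ equal $(s_1,p)$ with $s_1p\le d$, then $\varpi=p$, whereas $t_*=p/m$.

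On the other hand, $t_*$ may exceed $\varpi$, and the estimate in \cite{DGW2} may then fail. Take
\[
d=7,\quad m=2,\quad\kappa=0,\quad s_1=s_2=1,\quad p_1=2,\quad p_2=8,
\]
so that $r=\frac85$ and $\varpi=\frac{16}5$. Let $\bb$ have the single coefficient $b_Q=\delta^{-2}$ at $Q=[0,\delta)^7$. The function $\delta^{-2}|Q|\varphi_Q$ is bounded in $L^{7/2}$ uniformly in $\delta$. By the $L^{7/2}$ bound for the intrinsic square function \cite{W}, $\|\bb\|_{\dot F^{0,-2}_{t,2}}\lesssim1$ for $t\le\frac72$. Let $f_1=\eta_Q$, and let $f_2$ be a fixed cutoff equal to $1$ near the origin. For a nondegenerate paraproduct,
\[
\|\Pi_\bb(f_1,f_2)\|_{8/5}\sim\delta^{19/8},\qquad\|f_1\|_{W^{1,2}}\|f_2\|_{W^{1,8}}\sim\delta^{5/2}.
\]
Thus $\|\Pi_\bb\|\gtrsim\delta^{-1/8}$, and the estimate is false for $\frac{16}5<t\le\frac72$. In \cite{DGW2} it is obtained by interpolating estimates in which only one entry is smooth. Those endpoint estimates agree with Theorem \ref{t:sharp}, so it is the interpolation step that fails.
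\end{remark}

\subsection{Proof of Theorem \ref{t:sharp}}
Write $V=V_\bb$. Since $a_R\le\ell(R)^{-s}\|\bb\|_{F_t}$ and $s>0$, the cubes strictly containing $Q$ contribute $O(\ell(Q)^{-s}\|\bb\|_{F_t})$ to $V$ on $Q$. Hence
\[
\|\bb\|_{F_t}\sim\sup_{Q\in\D_0}\ell(Q)^s\avg V_{t,Q}.
\]
By Theorem \ref{t:main}, it is enough to compare this supremum with $\|V\|_{\mathcal M}$.

\emph{Sufficiency.} Let the supremum be $1$ and let $t\ge t_*$. Then $\ell(Q)^{\bar s}\avg V_{t,Q}\le1$ on $\D_0$. This is clear if $\bar s=s$. Otherwise $t_*=d/\bar s$, and it follows from the bound $\|V\|_{L^t(P)}\le1$ on unit cubes. Factor $V=\prod_{j\in J}V_j$ with $V_j=V^{\bar s_j/\bar s}$, and let $t_j=t\bar s/\bar s_j$. Then
\[
\ell(Q)^{s_j}\avg{V_j}_{t_j,Q}\le1,\qquad Q\in\D_0.
\]
If $t_j>p_j$, Lemma \ref{l:dyad}(c) gives $\|V_j\|_{\mathcal M_j}\lesssim1$. This covers every $j$ when $t>t_*$. In the exceptional case with $t=t_*$, we have $t_j=d/\bar s_j$, so it covers the $j$ with $s_jp_j<d$. For the other indices $s_jp_j>d$ and $t_j=p_j$, and \eqref{e:super} gives the same bound. H\"older's inequality yields $\|V\|_{\mathcal M}\lesssim1$.

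\emph{Sharpness.} Let $T=\bar st_*\in(0,d]$. Starting from $\mathcal C_0=\{[0,1)^d\}$, let $\mathcal C_{l+1}$ consist of all the children of the cubes in $\mathcal C_l$ if $\lfloor(l+1)(1-T/d)\rfloor>\lfloor l(1-T/d)\rfloor$, and of one child of each otherwise. For $l\le L$, each cube of $\mathcal C_l$ contains $\sim2^{(L-l)(d-T)}$ cubes of $\mathcal C_L$. Let $\Gamma$ be the union of $\mathcal C_L$, and choose $\bb$ supported in $\D_0$ with $a=2^{L\bar s}\one_{\mathcal C_L}$. Then $V=2^{L\bar s}\one_\Gamma$. For $Q\in\mathcal C_l$ with $l\le L$,
\[
\ell(Q)^s\avg V_{t_*,Q}\lesssim2^{-l\bar s}\,2^{L\bar s}\,2^{-(L-l)T/t_*}=1.
\]
The bound is trivial for the other cubes, so $\|\bb\|_{F_t}\lesssim1$ for all $t\le t_*$. Also,
\[
\|V\|_\rho\sim\prod_{j\in J}2^{L(\bar s_j-T/p_j)}.
\]
Note that $\|\one_{\mathcal C_l}\|_j\sim2^{l(s_j-T/p_j)}$, and choose
\[
\lambda_j=\begin{cases}\one_{\mathcal C_L},&s_jp_j<T,\\ L^{-1}\sum_{l=1}^L\one_{\mathcal C_l},&s_jp_j=T,\\ \one_{\mathcal C_0},&s_jp_j>T.\end{cases}
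\]
In each case $H\lambda_j=1$ on $\Gamma$. The third case only occurs when $T=d=\bar s_jp_j$. Hence $\|\lambda_j\|_j\sim2^{L(\bar s_j-T/p_j)}$ in the first and third cases, while in the second this is multiplied by $L^{-1/p_j'}$. By Lemma \ref{l:dyad}(b),
\begin{equation}\label{e:blow}
\|V\|_{\mathcal M}\gtrsim\prod_{j\in J:\,s_jp_j=T}L^{1/p_j'}.
\end{equation}
If the exponents are not exceptional, the product is nonempty. It then tends to infinity with $L$, and \eqref{e:TL} fails for all $t\le t_*$.

Finally, suppose the exponents are exceptional and $t<t_*=d/\bar s$. Then $T=d$ and $\delta=\min\{s,d/t\}-\bar s>0$. Multiply the above symbol by $2^{L\delta}$. For $Q\in\mathcal C_l$ we still have
\[
\ell(Q)^s\avg V_{t,Q}=2^{-ls}\,2^{L(\bar s+\delta)}\,2^{-(L-l)d/t}\le1,
\]
so $\|\bb\|_{F_t}\lesssim1$, while \eqref{e:blow} now gives $\|V\|_{\mathcal M}\gtrsim2^{L\delta}$. \qed

\end{document}
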